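\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}
\newtheorem{de}{Definition}[section]
\newtheorem{lm}[de]{Lemma}
\newtheorem{pr}[de]{Proposition}
\newtheorem{co}[de]{Corollary}
\newtheorem{re}[de]{Remark}
\newtheorem{te}[de]{Theorem}
\newtheorem{ex}[de]{Example}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}_{\Gamma}}
\newcommand{\cD}{\mathcal{D}_{\Gamma}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}{\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
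\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Wide Morita contexts, nil quotient categories and a converse of the Kato--M\"uller Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every wide Morita context between abelian categories induces an equivalence between their quotients by the nil objects, and we find all the quotients on which it induces an equivalence. For Grothendieck categories this refines the equivalence theorems of Chifan, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu and removes their hypotheses on adjoints and direct limits. For rings we prove the converse: an equivalence between nil quotients comes from a Morita context exactly when it commutes with copowers. This condition is automatic if one of the rings is noetherian or semiprime. For arbitrary rings it cannot be removed in ZFC, since adding a Cohen real produces a counterexample.
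\end{abstract}

\section{Introduction and preliminaries}

The Kato--M\"uller Theorem (\cite{kato}, \cite{muller}) says that a Morita context between two rings becomes an equivalence once one divides by the localizing subcategories determined by its trace ideals. Berbec proved an analogue for coalgebras in \cite{berbec}. Both kinds of contexts are wide Morita contexts in the sense of Casta\~no Iglesias and G\'omez-Torrecillas, who associated to these several equivalences between full subcategories (\cite{cg0}, \cite{cg}). For later work on such contexts see \cite{elk}, \cite{bv} and \cite{mori}.

Let $\Gamma=(F,G,\eta,\rho)$ be a wide Morita context between abelian categories $\cA$ and $\cB$, and let $\cC\subseteq\cA$ and $\cD\subseteq\cB$ consist of the objects at which $\eta$, respectively $\rho$, vanishes. Chifan, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu proved in \cite[Theorem 3.8]{cdn} that the $\cC$-closed objects and the $\cD$-closed objects form equivalent categories if $\Gamma$ is a right wide context and $F,G$ have right adjoints. When $\cA$ and $\cB$ are Grothendieck categories they obtained
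\begin{equation}\label{km}
\cA/\overline{\cC}\simeq\cB/\overline{\cD},
\end{equation}
where the bar denotes the localizing subcategory generated, in two cases: for right wide contexts whose functors have right adjoints \cite[Theorem 5.3]{cdn}, and for left wide contexts whose functors commute with direct limits \cite[Theorem 7.5]{cdn}. Recently Chen, Li and Wu \cite{clw} characterized the pairs of Gabriel topologies for which a Morita context of rings induces an equivalence of quotient categories. They also showed that every equivalence of such quotients comes from a Morita context between the rings of quotients. In general it does not come from a context between the rings themselves (see Example \ref{exconv}).

Our first aim is an equivalence theorem with no extra hypothesis and with the smallest possible subcategories factored out. Call an object nil if some iterate of $\eta$ (or of $\rho$) vanishes at it, and let $\cN_\eta$, $\cN_\rho$ be the subcategories of nil objects. We prove that for every wide Morita context between any two abelian categories
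\begin{equation}\label{nil}
\cA/\cN_\eta\simeq\cB/\cN_\rho .
\end{equation}
Even the one-sided exactness of $F$ and $G$ can be weakened. Every equivalence of quotients induced by $\Gamma$ is a further quotient of (\ref{nil}). In particular (\ref{km}) holds for all wide Morita contexts between Grothendieck categories.

Our second aim is to show that for rings (\ref{nil}), unlike (\ref{km}), has a converse. If $I$ is an ideal of a ring $R$, let $\cQ_I$ be the category of left $R$-modules modulo those killed by a power of $I$. Let $J$ be an ideal of a second ring $S$. We prove that an equivalence $\cQ_I\simeq\cQ_J$ is induced by a Morita context between $R$ and $S$, with trace ideals lying between $I,J$ and powers of them, if and only if it commutes with copowers. We then prove that this condition always holds if one of the rings is noetherian or semiprime. One would like to drop it for all rings, but we show that this cannot be done in ZFC. We do not know whether ZFC alone provides a counterexample, and we prove the converse of (\ref{nil}) only for categories of modules.

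The category $\cQ_I$ goes back to Quillen's notes \cite{quillen}, and to our knowledge so do its Morita invariance and the description of its morphisms. We therefore claim no novelty for Theorem \ref{main}(1) and Proposition \ref{hom} in the case of Morita contexts of rings. For idempotent ideals, where $\cQ_I$ is a Gabriel quotient, the converse belongs to the Morita theory of idempotent rings (\cite{gs}, \cite{quillen}). Watts and Morita theorems for other categories of modules over rings without identity are in \cite{gm1} and \cite{gm2}. The difficulty for a general ideal is that the nil modules are not closed under direct sums, so that a direct sum of modules need not be a coproduct in $\cQ_I$.

The paper is organized in the following way. Section 2 proves (\ref{nil}) and classifies the equivalences induced by a context. Section 3 treats Grothendieck categories and gives applications. Section 4 contains a Watts theorem for the categories $\cQ_I$, from which we derive the converse in Section 5. The counterexample is constructed in Section 6.

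Functors between abelian categories are additive, and subcategories are full. Rings have an identity, ideals are two-sided, $R\md$ is the category of all left $R$-modules, and $\N=\{1,2,\dots\}$. We use the following facts on a Serre subcategory $\cS$ of an abelian category $\cA$ (see \cite{gabriel}). The quotient $\cA/\cS$, formed in a larger universe if necessary, is abelian and has the same objects as $\cA$, and the functor $q:\cA\ra\cA/\cS$ is exact. We have $q(f)=0$ exactly when $\Img f\in\cS$, and then we call $f$ null. The morphism $q(f)$ is invertible exactly when $\Ker f,\Coker f\in\cS$, and then we call $f$ an $\cS$-isomorphism. Every morphism of $\cA/\cS$ has the form $q(f)q(s)^{-1}$ with $s$ an $\cS$-isomorphism. Functors that invert the $\cS$-isomorphisms, and natural transformations between such functors, descend to $\cA/\cS$. A Serre subcategory of a Grothendieck category is localizing if it is closed under direct sums.

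\section{Nil objects and the equivalence theorem for abelian categories}

\begin{de}
A right context between abelian categories $\cA$ and $\cB$ is a datum $\Gamma=(F,G,\eta,\rho)$ of functors $F:\cB\ra\cA$, $G:\cA\ra\cB$ and natural transformations $\eta:FG\ra1_\cA$, $\rho:GF\ra1_\cB$, such that $G\eta=\rho G$, $F\rho=\eta F$, and $FG$ and $GF$ preserve epimorphisms. A left context is a right context between the dual categories.
\end{de}

A right (left) wide Morita context is a right (left) context in which $F$ and $G$ are right (left) exact. We give the proofs in this section for right contexts, and the left versions follow by duality.

Put $T=FG$. Then $T\eta=F\rho G=\eta T$. Define $\eta^n:T^n\ra1_\cA$ by $\eta^0=1$ and $\eta^{n+1}=\eta^n\circ T^n\eta$, and define $\rho^n$ in the same way. Induction gives
\begin{equation}\label{powers}
T^a\eta^b=\eta^bT^a,\qquad \eta^{a+b}=\eta^a\circ\eta^bT^a,\qquad G\eta^n=\rho^nG .
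\end{equation}
We set
$$\cC=\{X\in\cA\mid\eta_X=0\},\qquad \cN_\eta=\{X\in\cA\mid\eta^n_X=0\text{ for some }n\},$$
and we define $\cD,\cN_\rho\subseteq\cB$ similarly. Statements about $\eta$ have symmetric versions for $\rho$.

\begin{lm}\label{basic}
(1) $\cC$ is closed under subobjects and factor objects, $\cN_\eta$ is a Serre subcategory, and $G(\cN_\eta)\subseteq\cN_\rho$.\\
(2) $\Ker\eta_X$ and $\Coker\eta_X$ belong to $\cC$ for every $X$.\\
(3) For a Serre subcategory $\cS$ of $\cA$ the following are equivalent: $\cN_\eta\subseteq\cS$; $\cC\subseteq\cS$; every $\eta_X$ is an $\cS$-isomorphism.
\end{lm}
{\bf Proof:} (1) Let $0\ra X'\xrightarrow{i}X\xrightarrow{p}X''\ra0$ be exact. We have $i\eta^n_{X'}=\eta^n_XT^n(i)$ and $\eta^n_{X''}T^n(p)=p\eta^n_X$, and $T^n(p)$ is an epimorphism. So $\eta^n_X=0$ implies $\eta^n_{X'}=0$ and $\eta^n_{X''}=0$. Conversely, let $\eta^a_{X''}=0$ and $\eta^b_{X'}=0$. Then $\eta^a_X=ig$ for some $g:T^aX\ra X'$, and
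$$\eta^{a+b}_X=ig\,\eta^b_{T^aX}=i\,\eta^b_{X'}T^b(g)=0.$$
The last assertion follows from (\ref{powers}).

(2) This is as in \cite[Propositions 3.2 and 3.4]{cdn}. If $i:K\ra TX$ is the kernel of $\eta_X$, then $i\eta_K=\eta_{TX}T(i)=T(\eta_Xi)=0$. If $p:X\ra C$ is the cokernel, then $\eta_CT(p)=p\eta_X=0$ and $T(p)$ is an epimorphism.

(3) The first condition implies the second, and the second implies the third by (2). Under the third, every $\eta^n_X$ is an $\cS$-isomorphism, so $\eta^n_X=0$ forces $X\in\cS$. \qed

The next criterion uses no exactness at all. For Morita contexts of rings and localizing subcategories it is the criterion of \cite{clw}.

\begin{pr}\label{crit}
Let $F:\cB\ra\cA$ and $G:\cA\ra\cB$ be functors, let $\eta:FG\ra1_\cA$ and $\rho:GF\ra1_\cB$ be natural transformations, and let $\cS\subseteq\cA$, $\cT\subseteq\cB$ be Serre subcategories. The following assertions are equivalent.\\
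(1) $F$ and $G$ descend to functors between $\cA/\cS$ and $\cB/\cT$, and $\eta,\rho$ descend to natural isomorphisms.\\
(2) $G(\cS)\subseteq\cT$, $F(\cT)\subseteq\cS$, every $\eta_X$ is an $\cS$-isomorphism and every $\rho_Y$ is a $\cT$-isomorphism.
\end{pr}
{\bf Proof:} Clearly (1) implies (2). Assume (2). A morphism is null exactly when it factors through an object of the relevant Serre subcategory, so $F$ and $G$ preserve null morphisms. They also reflect them: if $F(g)$ is null, then so is $GF(g)$, hence so is $g$ by the naturality of $\rho$.

Let $f$ be an $\cS$-isomorphism. By the naturality of $\eta$, so is $FG(f)$. Let $i$ and $p$ be the kernel and the cokernel of $G(f)$. From $FG(f)F(i)=0$ and $F(p)FG(f)=0$ we see that $F(i)$ and $F(p)$ are null. Hence $i$ and $p$ are null, which means that $G(f)$ is a $\cT$-isomorphism. Thus $G$ descends, and by symmetry so does $F$. Then $\eta$ and $\rho$ descend to isomorphisms. \qed

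If these conditions hold, we say that $(F,G,\eta,\rho)$ induces an equivalence $\cA/\cS\simeq\cB/\cT$. We write $F^{-1}(\cS)=\{Y\in\cB\mid FY\in\cS\}$.

\begin{te}\label{main}
Let $\Gamma$ be a right or left context between abelian categories $\cA$ and $\cB$, for instance any wide Morita context.\\
(1) $\Gamma$ induces an equivalence $\cA/\cN_\eta\simeq\cB/\cN_\rho$.\\
(2) The map $\cS\mapsto F^{-1}(\cS)$ is an order isomorphism from the Serre subcategories of $\cA$ containing $\cC$ to the Serre subcategories of $\cB$ containing $\cD$. Its inverse is $\cT\mapsto G^{-1}(\cT)$.\\
(3) $\Gamma$ induces an equivalence $\cA/\cS\simeq\cB/\cT$ if and only if $\cC\subseteq\cS$ and $\cT=F^{-1}(\cS)$. In this case $\cN_\eta\subseteq\cS$ and $\cN_\rho\subseteq\cT$.
\end{te}
{\bf Proof:} (1) follows from Lemma \ref{basic} and Proposition \ref{crit}.

(2) If $\cC\subseteq\cS$, then $F^{-1}(\cS)$ is the kernel of the exact functor
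$$\cB\ra\cB/\cN_\rho\simeq\cA/\cN_\eta\ra\cA/\cS,$$
so it is a Serre subcategory containing $\cN_\rho$. Since $\eta_X$ is an $\cS$-isomorphism, $X\in\cS$ if and only if $FGX\in\cS$. Thus $G^{-1}(F^{-1}(\cS))=\cS$, and we conclude by symmetry.

(3) The stated conditions imply Proposition \ref{crit}(2), by (2) and Lemma \ref{basic}(3). Conversely, assume Proposition \ref{crit}(2). Then $\cN_\eta\subseteq\cS$, $\cN_\rho\subseteq\cT$ and $\cT\subseteq F^{-1}(\cS)$. If $FY\in\cS$, then $GFY\in\cT$, hence $Y\in\cT$. \qed

\begin{ex}{\rm
The condition on epimorphisms cannot be omitted. Let $\cA$ be the category of abelian groups, $\cB$ that of torsion groups, $F$ the inclusion and $G$ the torsion subgroup functor, with the obvious $\eta$ and $\rho$. Then $\cD=0$, whereas $\cC$ consists of the torsion free groups and generates all of $\cA$ as a Serre subcategory.}
\end{ex}

\begin{pr}\label{hom}
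If $\Gamma$ is a right wide Morita context, then $f\mapsto q(f)q(\eta^n_X)^{-1}$ induces a bijection
$$\varinjlim_n\Hom_\cA(T^nX,Y)\longrightarrow\Hom_{\cA/\cN_\eta}(X,Y),$$
where the transition maps are given by composition with $\eta_{T^nX}$.
\end{pr}
{\bf Proof:} If $f:T^nX\ra Y$ factors through an object $Z$ with $\eta^k_Z=0$, then $f\eta^k_{T^nX}=0$ by naturality. This proves injectivity.

For surjectivity it is enough to find, for any $\cN_\eta$-isomorphism $s:X'\ra X$, a morphism $g:T^nX\ra X'$ with $sg=\eta^n_X$. Write $s=je$ with $e:X'\ra Z$ an epimorphism and $j$ a monomorphism. If $\eta^a$ vanishes at $\Coker j$, then $\eta^a_X=jg_1$ for some $g_1$. If $\eta^b$ vanishes at $\Ker e$, the right exactness of $T^b$ gives $h:T^bZ\ra X'$ with $\eta^b_{X'}=hT^b(e)$, and then $eh=\eta^b_Z$. For $g=hT^b(g_1)$ we obtain $sg=j\eta^b_ZT^b(g_1)=jg_1\eta^b_{T^aX}=\eta^{a+b}_X$. \qed

\begin{re}{\rm
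By \cite[Proposition 3.7]{cdn}, $X$ is $\cC$-closed exactly when $\Hom(\eta_U,X)$ is bijective for all $U$. Morphisms into such an $X$ are therefore the same in $\cA$ and in $\cA/\cN_\eta$. If $F$ has a right adjoint $F'$, then $F'X$ is $\cD$-closed because $F\rho=\eta F$, and
$$\Hom_{\cB/\cN_\rho}(Y,F'X)\cong\Hom_{\cA/\cN_\eta}(FY,X)\cong\Hom_{\cB/\cN_\rho}(Y,GX).$$
So the equivalence of \cite[Theorem 3.8]{cdn} is a restriction of the one in Theorem \ref{main}(1).}
\end{re}

\section{Contexts between Grothendieck categories}

\begin{te}\label{groth}
Let $\Gamma$ be a right or left context between Grothendieck categories $\cA$ and $\cB$. Then $\cC$ and $\cD$ are closed under direct sums, and a Serre subcategory $\cS\supseteq\cC$ is localizing if and only if $F^{-1}(\cS)$ is localizing. In particular $\Gamma$ induces an equivalence
$$\cA/\overline{\cC}\simeq\cB/\overline{\cD}.$$
\end{te}
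{\bf Proof:} For a direct sum in either category we denote the injections by $\iota_i$ and the projections by $\pi_i$. The $\pi_i$ are jointly monic, since in a Grothendieck category the direct sum embeds in the product. Let $Y=\bigoplus Y_i$. If all $\rho_{Y_i}$ vanish, then $\pi_i\rho_Y=0$ for all $i$ in the right case, and $\rho_Y\iota_i=0$ for all $i$ in the left case. So $\cD$ is closed under direct sums, and likewise $\cC$.

Now let $\cS$ be localizing, let $\cT=F^{-1}(\cS)$, and assume that all $Y_i\in\cT$. Then $U=\bigoplus FY_i\in\cS$, so $GU\in\cT$. We show that $Y\in\cT$.

For a right context, let $g:U\ra FY$ be the canonical morphism and put $h=\rho_YG(g):GU\ra Y$. Then $hG(\iota_i)=\iota_i\rho_{Y_i}$. Hence $\Coker h$ is a factor object of $\bigoplus\Coker\rho_{Y_i}\in\cD\subseteq\cT$, and so $Y\in\cT$.

For a left context, define $h:Y\ra GU$ by $h\iota_i=G(\iota_i)\rho_{Y_i}$. Then $G(\pi_i)h=\rho_{Y_i}\pi_i$. Hence $\Ker h$ is contained in $\Ker\bigoplus\rho_{Y_i}=\bigoplus\Ker\rho_{Y_i}\in\cD$, and again $Y\in\cT$.

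The other implication is symmetric. The order isomorphism of Theorem \ref{main}(2) therefore sends $\overline{\cC}$ to $\overline{\cD}$, and Theorem \ref{main}(3) applies. \qed

Recall from \cite{cdn} that an object is $\cC$-closed if it has no non-zero subobject in $\cC$ and is injective with respect to the monomorphisms whose cokernel is in $\cC$.

\begin{co}\label{closed}
For any right or left context between Grothendieck categories, the category of $\cC$-closed objects is equivalent to the category of $\cD$-closed objects.
\end{co}
{\bf Proof:} The subcategory $\cC$ is closed under subobjects, factor objects and direct sums. For such a subcategory, the $\cC$-closed objects are the $\overline{\cC}$-closed ones by \cite[Theorem 5.1]{cdn}, and these form a category equivalent to $\cA/\overline{\cC}$. The same holds for $\cD$. \qed

For left wide contexts this is close to the results of \cite{cg0} and \cite{cg}. For right wide contexts without adjoints it is false in general abelian categories, as the first example shows.

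\begin{ex}{\rm
(i) The functor $\mathbb{Q}\ot-$ and the forgetful functor give a left wide context between abelian groups and rational vector spaces. Regard it as a right wide context between the dual categories. Then $\cD=0$, so all objects of $\cB$ are closed. A closed object of $\cA$ is a group with no non-zero torsion quotient. It has no non-zero morphism to $\mathbb{Q}/\Z$, so it is zero.

(ii) A right wide context between Grothendieck categories need not have adjoints. On abelian groups take $G=1$, $FX=X\oplus(X/pX)^{\N}$ and $\eta(x,y)=\rho(x,y)=px$, with $p$ a prime. The functor $F$ is right exact and does not preserve direct sums.}
\end{ex}

\begin{ex}{\rm
Let $(R,S,{}_RM_S,{}_SN_R,\phi,\psi)$ be a Morita context with trace ideals $I=\Img\phi$ and $J=\Img\psi$, and let $F=M\ot_S-$, $G=N\ot_R-$. The image of $\eta^n_X$ is $I^nX$, so the nil objects are the modules killed by a power of the trace ideal. The same holds for graded rings and for rings with local units. It also holds for finitely generated modules if $R,S$ are left noetherian and ${}_RM$, ${}_SN$ are finitely generated. For a Morita--Takeuchi context, the nil objects are the comodules having a finite filtration whose factors are comodules over the kernel of the corresponding context map. So Theorem \ref{main} also refines the theorem of \cite{berbec}.}
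\end{ex}

The equivalence (\ref{km}) alone does not guarantee the existence of a right context.

\begin{ex}\label{exconv}{\rm
Let $\cA=\Z\md$, let $\cS$ consist of the $p$-primary groups, and let $\cB=\Z[1/p]\md\simeq\cA/\cS$. Suppose that a right context has $\overline{\cC}=\cS$ and $\cD=0$. By naturality $\cC$ is closed under products. As it lies in $\cS$, it is killed by a single power of $p$, so each object of $\cN_\eta$ is killed by a power of $p$. But $\cN_\rho=0$ is localizing, so Theorem \ref{groth} gives $\cN_\eta=\cS$. The Pr\"ufer group shows that this is impossible.}
\end{ex}

\section{A Watts theorem for nil quotients}

From now on $I$ is an ideal of a ring $R$ and $J$ is an ideal of a ring $S$. We write $\cN_I$ for the $R$-modules killed by a power of $I$, and $\cQ_I=R\md/\cN_I$. The categories $\cN_J$ and $\cQ_J$ are defined in the same way.

In this section and the next, $T=J\ot_S-$ and $\eta:T\ra1$ is the multiplication. Then $(T,1,\eta,\eta)$ is a right wide Morita context with $\cN_\eta=\cN_J$. By Proposition \ref{hom}, a morphism $X\ra Y$ of $\cQ_J$ is represented, at any large enough level $n$, by a linear map $T^nX\ra Y$. One raises the level by composing with $\eta$, and two representatives of the same morphism agree at some higher level.

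For a set $\Lambda$, the copower $X\mapsto X^{(\Lambda)}$ is an exact functor preserving $\cN_J$. It induces a functor on $\cQ_J$, which is also functorial in $\Lambda$. We write $g_*$ for the morphism induced by a map of sets $g$, and $xe_\lambda$ for the element $x$ placed in position $\lambda$. Let $1$ be a one-point set. We regard $\lambda\in\Lambda$ as a map $1\ra\Lambda$, we denote by $!$ the map $\Lambda\ra1$, and we put $\iota_\lambda=\lambda_*$ and $\nabla={!}_*$. The components of $u:X^{(\Lambda)}\ra Y$ are the morphisms $u\iota_\lambda$.

A family of linear maps $T^nX\ra Y$ of a common level defines a morphism $X^{(\Lambda)}\ra Y$ of $\cQ_J$. However, an arbitrary family of morphisms of $\cQ_J$ need not have a common level, and a non-zero morphism may have zero components. The following lemma replaces the missing universal property.

\begin{lm}\label{pigeon}
Let $H$ be a functor from sets to $\cQ_J$, and let $P=H(1)$.\\
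(1) If $Z$ is a module and $\gamma_\Lambda:Z^{(\Lambda)}\ra H(\Lambda)$ is natural in $\Lambda$, with $\gamma_1=0$, then $\gamma=0$.\\
(2) For each $\Lambda$ there is $\alpha:P^{(\Lambda)}\ra H(\Lambda)$ such that $\alpha\iota_\lambda=H(\lambda)$ for all $\lambda\in\Lambda$, and $H(!)\alpha=\nabla$.
\end{lm}
{\bf Proof:} We may assume $\Lambda\neq\emptyset$. Choose a set $\Omega$ whose cardinality is regular, uncountable and at least $|\Lambda|$. Any function $\Omega\ra\N$ is constant on the image of some injection $u:\Lambda\ra\Omega$. For such a $u$ we choose $r:\Omega\ra\Lambda$ with $ru=1$.

(1) Represent $\gamma_\Omega$ by maps $g_\omega:T^nZ\ra H(\Omega)$, $\omega\in\Omega$. Since $\gamma_\Omega\iota_\omega=H(\omega)\gamma_1=0$, the image of $g_\omega$ is killed by some $J^{k(\omega)}$. Choose $u$ so that $k$ is constant on its image. Then $\gamma_\Omega u_*=0$, and so $\gamma_\Lambda=H(r)\gamma_\Omega u_*=0$.

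(2) Represent $H(!):H(\Omega)\ra P$ by $h:T^cH(\Omega)\ra P$, and $H(\omega)$ by $a_\omega:T^{n(\omega)}P\ra H(\Omega)$. Then $hT^c(a_\omega)$ represents $1_P$. After raising $n(\omega)$ we may assume that $hT^c(a_\omega)=\eta_P^{n(\omega)+c}$. Choose $u$ so that $n$ is constant on its image. The maps $a_{u(\lambda)}$ define a morphism $a:P^{(\Lambda)}\ra H(\Omega)$ with $a\iota_\lambda=H(u(\lambda))$ and $H(!)a=\nabla$. Take $\alpha=H(r)a$. \qed

\begin{de}
A functor $\Phi:R\md\ra\cQ_J$ commutes with copowers if there are isomorphisms
$$\theta_{\Lambda,X}:\Phi(X)^{(\Lambda)}\ra\Phi(X^{(\Lambda)})$$
natural in the set $\Lambda$ and in the module $X$. It commutes with copowers on free modules if such isomorphisms are given for free $X$. We use the same terms for a functor $\cQ_I\ra\cQ_J$ if they apply to its composite with $q$.
\end{de}

For a functor on $\cQ_I$ commuting with copowers, $\theta$ is natural for all morphisms of $\cQ_I$, since these are fractions. Composing with $(\theta_{1,X}^{-1})^{(\Lambda)}$, we always arrange that $\theta_{1,X}=1$. Identify $X^{(\Lambda\times\Lambda')}$ with $(X^{(\Lambda)})^{(\Lambda')}$. Then
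\begin{equation}\label{coh}
\theta_{\Lambda\times\Lambda',X}=\theta_{\Lambda',X^{(\Lambda)}}\circ(\theta_{\Lambda,X})^{(\Lambda')}.
\end{equation}
Indeed, both sides are natural in $\Lambda'$ and agree for $\Lambda'=1$, so Lemma \ref{pigeon}(1) applies.

Let $E$ be the underlying set of $R$. For an $S$-$R$-bimodule $B$ let $\nu:B^{(E)}\ra B$ be the map $be_r\mapsto br$, and let $\mu:R^{(E)}\ra R$ be the corresponding map for $R$. For an $R$-module $X$, with underlying set also written $X$, let $m:E\times X\ra X$ be the action. Let $\partial=\sigma_*-\pi_{1*}-\pi_{2*}$, where $\sigma,\pi_1,\pi_2:X\times X\ra X$ are the addition and the projections. By the definition of the tensor product there is an exact sequence, natural in $X$,
\begin{equation}\label{pres}
B^{(E\times X)}\oplus B^{(X\times X)}\xrightarrow{(\nu^{(X)}-m_*,\;\partial)}B^{(X)}\longrightarrow B\ot_RX\longrightarrow0 .
\end{equation}
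The following is an analogue of the theorem of Eilenberg and Watts \cite{watts}.

\begin{te}\label{watts}
If $\Phi:R\md\ra\cQ_J$ is right exact and commutes with copowers on free modules, then $\Phi\cong q(N\ot_R-)$ for some $S$-$R$-bimodule $N$. In particular $\Phi$ commutes with copowers.
\end{te}
{\bf Proof:} Let $P=\Phi(R)$ and $a=\Phi(\mu)\theta_{E,R}:P^{(E)}\ra P$. Take $m$ and $\partial$ for $X=R$, and let $\iota_1$ be the injection indexed by the identity of $R$. In $R\md$ we have $\mu\iota_1=1$, $\mu m_*=\mu\mu^{(E)}$ and $\mu\partial=0$. Applying $\Phi$, and using the naturality of $\theta$ and (\ref{coh}), we obtain in $\cQ_J$
$$a\iota_1=1,\qquad am_*=a\,a^{(E)},\qquad a\partial=0 .$$
Choose a submodule $K_0\subseteq P^{(E)}$ representing $\Ker a$, and put
$$K=m_*(K_0^{(E)})+\partial(P^{(E\times E)}),\qquad N=P^{(E)}/K .$$
Then $K_0\subseteq K$, and the equations above show that $a$ is an epimorphism which vanishes on $K$. So $a$ induces an isomorphism $\bar a:N\ra P$ in $\cQ_J$.

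The multiplicative monoid of $R$ acts on $P^{(E)}$ by $(xe_r)t=xe_{rt}$. Both summands of $K$ are stable under this action. The induced action on $N$ is additive in $t$, because $K$ contains the image of $\partial$. Thus $N$ is an $S$-$R$-bimodule. Its structure map $\nu$ is induced by $m_*$, so $\bar a\nu=a\,\bar a^{(E)}$. We use $\bar a$ to identify $(N,\nu)$ with $(P,a)$ in $\cQ_J$.

For $B=R$ the sequence (\ref{pres}) is a free presentation of $X$. Apply $\Phi$ to it. By naturality and (\ref{coh}), $\theta$ identifies the image of its first map with the first map of (\ref{pres}) for $B=N$. Taking cokernels gives $\Phi(X)\cong N\ot_RX$ in $\cQ_J$, naturally in $X$. \qed

\begin{pr}\label{nat}
Let $B,B'$ be $S$-$R$-bimodules and let $\tau:q(B\ot_R-)\ra q(B'\ot_R-)$ be a natural transformation. There is a morphism of bimodules $f:T^nB\ra B'$ such that $f\ot1_X$ represents $\tau_X$ for every $X$.
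\end{pr}
{\bf Proof:} By Lemma \ref{pigeon}(1) we have $\tau_{R^{(\Lambda)}}=\tau_R^{(\Lambda)}$. Naturality with respect to $\mu$ now gives $\tau_R\nu=\nu\tau_R^{(E)}$. Let $f:T^nB\ra B'$ represent $\tau_R$. After raising $n$ we have $fT^n(\nu)=\nu f^{(E)}$ as linear maps, which says that $f$ is right $R$-linear. The natural transformation represented by $f\ot1$ agrees with $\tau$ on free modules. By right exactness it agrees with $\tau$ on all modules. \qed

\section{The converse of the equivalence theorem}

We say that a Morita context $(R,S,M,N,\phi,\psi)$ is adapted to $(I,J)$ if for some $n$
$$I^n\subseteq\Img\phi\subseteq I,\qquad J^n\subseteq\Img\psi\subseteq J .$$
Its nil objects are then $\cN_I$ and $\cN_J$. By Theorem \ref{main}, the functor $N\ot_R-$ induces an equivalence $\cQ_I\ra\cQ_J$.

\begin{te}\label{converse}
For an equivalence $\Phi:\cQ_I\ra\cQ_J$ the following assertions are equivalent.\\
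(1) $\Phi$ is isomorphic to the equivalence induced by a Morita context adapted to $(I,J)$.\\
(2) $\Phi$ commutes with copowers.\\
(3) $\Phi$ commutes with copowers on free modules.
\end{te}
{\bf Proof:} Clearly (1) implies (2) and (2) implies (3). Assume (3), and let $\Psi$ be a quasi-inverse of $\Phi$. By Theorem \ref{watts}, $\Phi q\cong q(N\ot_R-)$ for a bimodule $N$, and $\Phi$ commutes with copowers. So does $\Psi$, since
$$\Psi(Y)^{(\Lambda)}\cong\Psi\Phi\bigl(\Psi(Y)^{(\Lambda)}\bigr)\cong\Psi\bigl((\Phi\Psi Y)^{(\Lambda)}\bigr)\cong\Psi(Y^{(\Lambda)}).$$
Hence $\Psi q\cong q(M\ot_S-)$ for an $R$-$S$-bimodule $M$. Thus $M\ot_S-$ and $N\ot_R-$ descend to quasi-inverse equivalences $\bar F$ and $\bar G$. Making these into an adjoint equivalence, we get isomorphisms $\epsilon:\bar F\bar G\ra1$ and $\delta:\bar G\bar F\ra1$ with
\begin{equation}\label{tri}
\bar F\delta=\epsilon\bar F,\qquad\bar G\epsilon=\delta\bar G .
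\end{equation}

Let $K$ be a power or a tensor power of $I$. For every module $Z$ the multiplication $K\ot_RZ\ra Z$ is an $\cN_I$-isomorphism. Replacing $M$ by $K\ot_RM$ therefore replaces $\bar F$ by an isomorphic functor. We transport $\epsilon$ and $\delta$ along this isomorphism, and (\ref{tri}) is preserved. The same applies to $N$ and $J$.

By Proposition \ref{nat}, $\epsilon$ and $\delta$ are represented by morphisms of bimodules
$$I^{\ot n}\ot_RM\ot_SN\ra R,\qquad J^{\ot n}\ot_SN\ot_RM\ra S.$$
After replacing $M$ by $I^{\ot n}\ot_RM$ and $N$ by $J^{\ot n}\ot_SN$, we may assume that they are induced by morphisms of bimodules $\phi:M\ot_SN\ra R$ and $\psi:N\ot_RM\ra S$. Define
\begin{align*}
d_M(x,y,x')&=\phi(x\ot y)x'-x\psi(y\ot x'),\\
d_N(y,x,y')&=\psi(y\ot x)y'-y\phi(x\ot y')
\end{align*}
for $x,x'\in M$ and $y,y'\in N$. The equations (\ref{tri}), evaluated at $S$ and at $R$, say that there is $k\geq1$ such that $I^k$ kills all values of $d_M$ and $J^k$ kills all values of $d_N$.

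We make one more replacement. Put $M'=I^{2k}\ot_RM$ and $N'=J^{2k}\ot_SN$, with the pairings
$$\phi'(u\ot x,v\ot y)=\phi(ux\ot vy),\qquad\psi'(v\ot y,u\ot x)=\psi(vy\ot ux).$$
Then
$$\phi'(u\ot x,v\ot y)(u'\ot x')-(u\ot x)\psi'(v\ot y,u'\ot x')=u\ot d_M(x,vy,u'x').$$
This is zero, because $u$ is a sum of products $u_1u_2$ with $u_1,u_2\in I^k$, and $u_2$ can be moved across the tensor sign. The second associativity condition is symmetric, so $(R,S,M',N',\phi',\psi')$ is a Morita context.

Clearly $\Img\phi'\subseteq I$. Since $\phi'$ induces the transported isomorphism $\epsilon$, we have $R/\Img\phi'\in\cN_I$, so $\Img\phi'$ contains a power of $I$. The same argument applies to $\psi'$. The context is therefore adapted to $(I,J)$, and it induces $\Phi$. \qed

We now show that these conditions are often automatic. For an $R$-module $X$ let $\Ann_X(I^n)=\{x\in X\mid I^nx=0\}$. We say that $X$ has bounded torsion if this ascending chain is stationary. For this it is enough that two consecutive terms be equal. In that case $X^{(\Lambda)}$ has bounded torsion as well, and a single power of $I$ kills all submodules of $X$ that lie in $\cN_I$. Looking at representatives, we obtain two properties of a module $X$ with bounded torsion.
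\begin{itemize}
\item[(a)] A morphism $Z^{(\Lambda)}\ra X$ of $\cQ_I$ is determined by its components.
\item[(b)] The projections $p_i:X^{(\N)}\ra X$ are jointly monic in $\cQ_I$.
\end{itemize}
The same terminology applies to $S$-modules and the ideal $J$.

\begin{lm}\label{bounded}
If $\Phi:\cQ_I\ra\cQ_J$ is an equivalence and $X$ has bounded torsion, then $\Phi(X)$ has bounded torsion.
\end{lm}
{\bf Proof:} Let $P=\Phi(X)$ and $H(\Lambda)=\Phi(X^{(\Lambda)})$. Choose $\alpha:P^{(\N)}\ra H(\N)$ as in Lemma \ref{pigeon}(2). Represent $f_i=\Phi(p_i)\alpha$ by maps $f_{in}:T^{c_i}P\ra P$, $n\in\N$. For $n\neq i$ we have $f_i\iota_n=\Phi(p_i\iota_n)=0$. So for each $n$ we can choose $d_n$ such that
$$f_{in}\circ\eta^{d_n}_{T^{c_i}P}=0\qquad\text{for all }i<n .$$
Let $P_n=\Ann_P(J^{d_n+n})$, let $w_n:T^{d_n}P_n\ra P$ be the multiplication, and put
$$w=\bigoplus_nw_n:\bigoplus_nT^{d_n}P_n\longrightarrow P^{(\N)}.$$

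The morphism $f_iw$ is represented by the family $f_{in}T^{c_i}(w_n)$, $n\in\N$. By (\ref{powers}), $T^{c_i}(w_n)$ factors through $\eta^{d_n}_{T^{c_i}P}$, so the terms with $n>i$ are zero. The finitely many other terms have their domains in $\cN_J$. Hence $f_iw=0$ in $\cQ_J$ for all $i$.

The $\Phi(p_i)$ are jointly monic by (b), so $\alpha w=0$, and therefore $\nabla w=H(!)\alpha w=0$. The image of $\nabla w$ is $\sum_nJ^{d_n}P_n$, which is thus killed by some $J^b$. For $n=b+1$ this gives $\Ann_P(J^{d_n+b+1})=\Ann_P(J^{d_n+b})$. \qed

\begin{te}\label{auto}
Suppose that one of the chains $\Ann_R(I^n)$ and $\Ann_S(J^n)$ is stationary. Then every equivalence $\cQ_I\ra\cQ_J$ is induced, up to isomorphism, by a Morita context adapted to $(I,J)$.
\end{te}
{\bf Proof:} Passing to a quasi-inverse if necessary, we may assume that $R$ has bounded torsion. Let $\Phi$ be the equivalence, let $X$ be a free $R$-module, and let $P=\Phi(X)$. The modules $X$ and $X^{(\Lambda)}$ have bounded torsion. By Lemma \ref{bounded}, so do $P$, $P^{(\Lambda)}$ and $\Phi(X^{(\Lambda)})$. By Lemma \ref{pigeon}(2) and (a), there is a unique morphism
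$$\theta:P^{(\Lambda)}\ra\Phi(X^{(\Lambda)})$$
with components $\Phi(\iota_\lambda)$. It is natural in $\Lambda$ and in $X$, since by (a) this can be checked on components.

Let $\Psi$ be a quasi-inverse of $\Phi$, with the unit $u:1\ra\Psi\Phi$ and the counit $\epsilon:\Phi\Psi\ra1$ of an adjoint equivalence. Lemma \ref{pigeon}(2) gives $\alpha:\Psi(P)^{(\Lambda)}\ra\Psi(P^{(\Lambda)})$ with components $\Psi(\iota_\lambda)$. Put
$$\beta=\epsilon_{P^{(\Lambda)}}\circ\Phi\bigl(\alpha\circ u_X^{(\Lambda)}\bigr):\Phi(X^{(\Lambda)})\ra P^{(\Lambda)}.$$
Then $\beta\Phi(\iota_\lambda)=\iota_\lambda\epsilon_P\Phi(u_X)=\iota_\lambda$, so $\beta\theta=1$ by (a). Write $\theta\beta=\Phi(g)$ for an endomorphism $g$ of $X^{(\Lambda)}$ in $\cQ_I$. Then $g\iota_\lambda=\iota_\lambda$ for all $\lambda$, so $g=1$ by (a). Hence $\theta$ is an isomorphism, and Theorem \ref{converse} applies. \qed

\begin{co}
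Suppose that $R$ is left noetherian, right noetherian or semiprime, or that $I^n=I^{n+1}$ for some $n$. Let $S$ and $J$ be arbitrary. Then $\cQ_I\simeq\cQ_J$ if and only if there is a Morita context adapted to $(I,J)$. In this case the corresponding quotients of the categories of right modules are equivalent too.
\end{co}
{\bf Proof:} Each $A_n=\Ann_R(I^n)$ is a two-sided ideal, so the chain is stationary in the noetherian cases. It is also stationary if the powers of $I$ are. If $R$ is semiprime, then $(IA_n)^n\subseteq I^nA_n=0$ gives $A_n=A_1$. Now use Theorems \ref{auto} and \ref{main}, noting that being adapted is a left-right symmetric condition. \qed

\section{A counterexample in a Cohen extension}

We show that the hypothesis of Theorem \ref{auto} cannot be removed in ZFC. The construction changes one digit of a generic set and evaluates names again. This idea is borrowed from Woodin's example of two distinct ultrafilters with the same ultrapower (see \cite{goldberg}). We need only the forcing theorem for Cohen forcing \cite{kunen}: if $c\subseteq\N$ is Cohen generic over $W$, then a statement about names holds in $W[c]$ exactly when it is forced by a finite initial segment of $c$.

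\begin{te}\label{cohen}
Suppose that the universe is $W[c]$, where $c\subseteq\N$ is Cohen generic over a model $W$ of ZFC with a global well-ordering (for instance $W=L$). Then there are ideals $I,J$ of a countable commutative ring $R$ such that $\cQ_I\simeq\cQ_J$, but no right context between $R\md$ and itself has $\cN_\eta=\cN_I$ and $\cN_\rho=\cN_J$. In particular there is no Morita context adapted to $(I,J)$.
\end{te}
{\bf Proof:} Let $p_m$ be the $m$-th prime, and let $R$ be the subring of $\prod_m\Z/p_m^m\Z$ generated by the standard idempotents $e_m$. For $a\subseteq\N$ put $I_a=\bigoplus_{m\in a}p_me_mR$. We take $I=I_c$ and $J=I_{c'}$, where $c'=\N\setminus c$.

{\em Step 1: the quotient categories.} Let $\cP_a$ be the category of sequences $(X_m)$ of abelian groups with $p_m^mX_m=0$ for all $m$ and $X_m=0$ for $m\notin a$. Let $\cS_a$ consist of the sequences for which there is an $n$ with $p_m^nX_m=0$ for all $m$, or equivalently for almost all $m$. Consider the functors $(X_m)\mapsto\bigoplus X_m$ and $X\mapsto(e_mX)_{m\in a}$ between $\cP_a$ and $R\md$. They carry $\cS_a$ and $\cN_{I_a}$ into each other. One composite is isomorphic to the identity. The other is the subfunctor $\bigoplus_{m\in a}e_mX$ of $X$, and the quotient is killed by $I_a$. Proposition \ref{crit} gives $\cQ_{I_a}\simeq\cP_a/\cS_a$.

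Let $\cF_a\subseteq\cS_a$ consist of the sequences with almost all terms zero. The morphisms of $\cP_a/\cF_a$ are the sequences of homomorphisms modulo equality for almost all $m$, and $\cP_a/\cS_a$ is the quotient of $\cP_a/\cF_a$ by $\cS_a$. So it is enough to find an equivalence $\cP_c/\cF_c\simeq\cP_{c'}/\cF_{c'}$ under which $\cS_c$ and $\cS_{c'}$ correspond.

{\em Step 2: an involution on sequences.} Let $c_m=c\,\triangle\,\{m\}$. This set is Cohen generic over $W$, and $W[c_m]=W[c]$. For every sequence of sets $x=(x_m)$ let $\dot x\in W$ be the least name with $\dot x[c]=x$. Define $x^*_m$ to be the $m$-th term of $\dot x[c_m]$, or $\emptyset$ if $\dot x[c_m]$ is not a sequence. For any formula $\varphi$ of set theory with parameters in $W$ we claim:
\begin{itemize}
\item[$(*)$] if $\varphi(m,c,x_m,y_m,\dots)$ holds for almost all $m$, then $\varphi(m,c_m,x^*_m,y^*_m,\dots)$ holds for almost all $m$.
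\end{itemize}
Indeed, for some $m_0$ a finite initial segment of $c$ forces that $\dot x,\dot y,\dots$ are sequences and that $\varphi(m,\dot c,\dot x_m,\dot y_m,\dots)$ holds for all $m\geq m_0$. For large $m$ this segment is also an initial segment of $c_m$. The forced statement therefore holds in $W[c_m]=W[c]$ with the names evaluated at $c_m$, and its $m$-th instance gives $(*)$.

Apply $(*)$ to $y=x^*$ and to the formula ``$y_m$ is the $m$-th term of $\dot x[c\,\triangle\,\{m\}]$'', with parameter $\dot x$. Since $c_m\,\triangle\,\{m\}=c$, we find that $x^{**}_m=x_m$ for almost all $m$.

{\em Step 3: the equivalence.} Let $X\in\cP_c$. By $(*)$, for almost all $m$ the term $X^*_m$ is an abelian group killed by $p_m^m$, and it is zero if $m\notin c_m$, that is, if $m\in c$. Replacing the finitely many exceptional terms by zero, we get an object $X^*$ of $\cP_{c'}$. In the same way a morphism $f:X\ra Y$ gives a morphism $f^*:X^*\ra Y^*$. Again by $(*)$, this operation respects equality for almost all $m$, identities and composition. So it is a functor $\cP_c/\cF_c\ra\cP_{c'}/\cF_{c'}$.

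The same construction gives a functor in the opposite direction. The two are quasi-inverse, because $x^{**}_m=x_m$ for almost all $m$, both for objects and for morphisms. For fixed $n$, $(*)$ shows that they preserve the condition that $p_m^nX_m=0$ for almost all $m$. Thus $\cS_c$ and $\cS_{c'}$ correspond, and $\cQ_I\simeq\cQ_J$.

{\em Step 4: there is no context.} Suppose that $(F,G,\eta,\rho)$ is a right context with $\cN_\eta=\cN_I$ and $\cN_\rho=\cN_J$. For $m\in c$ let $X_m=e_mR$. As $G$ is additive, $GX_m$ is killed by the integer $p_m^m$. Every element of $J$ has finite additive order prime to $p_m$, so $J$ kills $GX_m$. Hence $Y=\bigoplus_{m\in c}GX_m\in\cN_J$, and $\rho^k_Y=0$ for some $k$. Then $\rho^k_{GX_m}=0$ for all $m\in c$, and by (\ref{powers})
$$\eta^{k+1}_{X_m}=\eta_{X_m}\circ F(\rho^k_{GX_m})=0 .$$
Composing with the projections shows that $\eta^{k+1}$ vanishes at $X=\bigoplus_{m\in c}X_m$, so $X\in\cN_I$. But $c$ is infinite, and $I^nX_m=p_m^nX_m\neq0$ for $m\in c$ with $m>n$. This is a contradiction. \qed

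\begin{co}
If ZFC is consistent, then it does not prove that $\cQ_I\simeq\cQ_J$ implies the existence of a Morita context adapted to $(I,J)$, even for countable commutative rings.
\end{co}

\begin{re}{\rm
For the ideal $I_a$, every module $X$ is an extension of a nil module by the direct sum of the nil modules $e_mX$, $m\in a$. So the Gabriel quotient in (\ref{km}) is zero, while $\cQ_{I_a}\neq0$ for infinite $a$. For a Morita context with this trace ideal, such as $(R,R,I_a,R)$ with the multiplication maps, (\ref{km}) is trivial and (\ref{nil}) is not.}
\end{re}

\end{document}
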